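\documentclass[11pt]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\K}{\mathcal K}
\newcommand{\CC}{\mathcal C}
\newcommand{\Cu}{\operatorname{Cu}}
\newcommand{\her}{\operatorname{her}}
\newcommand{\Com}{\operatorname{Com}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dom}{\preccurlyeq}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.4em}

\title[The Calkin Correspondence for $C^*$-Algebras]
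{The Calkin Correspondence and Singular Traces for Algebraic Ideals in $C^*$-Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46L05, 47L20; Secondary 16D25, 47B47}
\keywords{Algebraic ideal, Cuntz semigroup, Calkin correspondence, singular trace, commutator}

\begin{document}

\begin{abstract}
In this paper, we extend Calkin's classification of operator ideals to arbitrary $C^*$-algebras. The singular values of $x$ are replaced by the function $t\mapsto[(|x|-t)_+]$, with values in the Cuntz semigroup. This gives a bijection between the Dixmier ideals, which include all prime and all maximal algebraic ideals, and certain sets of sequences in the Cuntz semigroup. No hypothesis on the algebra is needed. The proof rests on a factorization theorem which turns Cuntz subequivalence into an exact equation at the cost of one additional copy. It also shows that $W(A)$ is always hereditary in $\Cu(A)$. For separable exact $\mathcal Z$-stable algebras we then determine the commutator space of every Dixmier ideal, and hence all its traces, positive or not. This is the analogue of the theorem of Dykema, Figiel, Weiss and Wodzicki for operator ideals.
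\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The closed ideals of a $C^*$-algebra are catalogued by its primitive spectrum. Its algebraic ideals, that is, its complex-linear two-sided ideals with no closedness requirement, form a far larger lattice. For the bounded operators on a separable Hilbert space this lattice has been understood since Calkin \cite{Calkin}, who matched the proper ideals with sets of singular value sequences. His theorem underlies the theory of singular traces \cite{LSZ}. The central result of that theory is the description of the commutator space of every operator ideal by Dykema, Figiel, Weiss and Wodzicki \cite{DFWW}; see also \cite{Kalton}, and \cite{DK} for factors of type II.

For general $C^*$-algebras the subject goes back to Pedersen's minimal dense ideal \cite[Section~5.6]{Pedersen}. Gardella, Kitamura and Thiel \cite{GKT} isolated the class of \emph{Dixmier ideals} (Definition~\ref{def:dixmier}) and proved that it contains every semiprime ideal, hence every prime and every maximal ideal. The Dixmier ideals of the compact operators $\K$ are exactly Calkin's ideals. Liu and Ma \cite{LM} recently answered a question of Ozawa by constructing a simple AF algebra with a dense maximal ideal. They identify membership in such ideals as the main difficulty. Their criterion \cite[Theorem~4.6]{LM} treats slowly decreasing diagonal elements, and assumes an approximate unit of projections, a comparison property, and a closed face of finite quasitraces. Two basic questions are left.

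\begin{question}\label{q:calkin}
Is there a Calkin correspondence for an arbitrary $C^*$-algebra? In particular, which invariant of $x$ and $y$ decides whether $x$ lies in the ideal generated by $y$?
\end{question}

\begin{question}\label{q:traces}
Which elements of an algebraic ideal are sums of commutators, and what are the traces on the ideal?
\end{question}

Quasitraces are too coarse for Question~\ref{q:calkin} (Remark~\ref{rem:euler}). We use instead the \emph{Cuntz distribution function}
\[
 D_x(t)=[(|x|-t)_+]\in\Cu(A),\qquad t>0.
\]
In stable rank one, this function classifies positive elements up to approximate unitary equivalence \cite{CE}; see \cite{RS} for what happens beyond that case. Approximate statements, however, say nothing about an ideal which is not closed. An inequality $D_a\leq D_b$ factors each cutdown of $a$ through $b$, but these factorizations need not converge. Our main technical result, Theorem~\ref{thm:exact}, shows that they can always be made to converge in one more copy of $b$. If $a,b\in A_+$ and $D_a\leq D_b$, then for all $n\geq1$ and $\eps>0$ there is a matrix $x$ over $A$ with
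\[
 x^*x=a\otimes1_n,\qquad xx^*\leq(1+\eps)\,b\otimes1_{n+1}.
\]

Let $W(A)\subseteq\Cu(A)$ consist of the classes of finite matrices over $A$. A \emph{profile} is a sequence $\xi_1\ll\xi_2\ll\cdots$ in $\Cu(A)$ with supremum in $W(A)$. An example is $\pi(x)=(D_x(2^{-k}))_{k\geq1}$ for $x\in A$. Write $\xi\dom\eta$ if there is $N$ with $\xi_k\leq N\eta_{k+N}$ for all $k$. A \emph{Calkin set} is a nonempty set of profiles which is closed under addition and downward closed for $\dom$.

\medskip
\noindent\textbf{Main theorem A} (Theorem~\ref{thm:calkin}).
\emph{Let $A$ be any $C^*$-algebra. The map
\[
 \CC\longmapsto\{x\in A:\pi(x)\in\CC\}
\]
is an order isomorphism from the Calkin sets onto the Dixmier ideals of $A$. The semiprime ideals correspond to the Calkin sets which are closed under $(\xi_k)\mapsto(\xi_{2k})$. An element $x$ lies in the Dixmier ideal generated by $y$ if and only if there is $N$ with $D_x(Nt)\leq ND_y(t)$ for all $t>0$.}
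\medskip

For $A=\K$ this is Calkin's theorem. An ideal which is not a Dixmier ideal is determined by its profiles up to the difference between $O$ and $o$ (Proposition~\ref{prop:little-o}).

\begin{corollary}[Corollary~\ref{cor:spectrum}]
The pair $(\Cu(A),W(A))$ determines the lattice of Dixmier ideals of $A$, together with its prime, maximal, closed and dense members. In particular, it determines whether $A$ has a maximal ideal which is not closed.
\end{corollary}

The factorization theorem also settles the question of when $W(A)$ is hereditary in $\Cu(A)$. This was known to hold under additional hypotheses, such as stable rank one \cite{ABP} or finite radius of comparison \cite{BRTTW}.

\begin{corollary}[Corollary~\ref{cor:hereditary}]
For every $C^*$-algebra $A$, the monoid $W(A)$ is hereditary in $\Cu(A)$.
\end{corollary}

We turn to Question~\ref{q:traces}. For a Dixmier ideal $I$, let $\Com(I)$ be the span of the elements $z^*z-zz^*$ with $z^*z\in I$. A \emph{trace on $I$} is a linear functional which vanishes on $\Com(I)$; neither positivity nor continuity is required. For self-adjoint $a$, put $a_{(t)}=(a-t)_+-(-a-t)_+$.

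\medskip
\noindent\textbf{Main theorem B} (Theorem~\ref{thm:commutator}).
\emph{Let $A$ be a separable exact $\mathcal Z$-stable $C^*$-algebra, let $I$ be a Dixmier ideal of $A$, and let $a\in I$ be self-adjoint. Then $a\in\Com(I)$ if and only if there are $b\in I_+$ and $C>0$ such that
\[
 |\tau(a_{(t)})|\leq C\,t\,d_\tau((b-t)_+)
\]
for every $t>0$ and every lower semicontinuous trace $\tau$ on $A$ with $d_\tau((|a|-t)_+)<\infty$.}
\medskip

The condition is modelled on Kalton's form \cite{Kalton} of the criterion of \cite{DFWW}. For simple $A$ it shows that every trace on $I$ is obtained, as Dixmier's traces are, by applying a linear functional to the truncated traces $\tau(a_{(t)})$ (Corollary~\ref{cor:all-traces}). Commutators in the algebra itself, the case $I=A$, were treated by Ng and Robert \cite{NR}, using a method which goes back to Fack \cite{Fack}; see also \cite{Robert}. We use that method too. The new difficulty is to stay inside $I$. The regularity assumption cannot be dropped, even for simple unital AH algebras (Remark~\ref{rem:sharp}). Main theorem B does not contain \cite{DFWW}, since $\K$ is not $\mathcal Z$-stable.

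\subsection*{Outline of the paper}
Section~\ref{sec:prelim} lists the known results that we use, and Section~\ref{sec:distribution} develops Cuntz distribution functions. The factorization theorem is proved in Section~\ref{sec:exact}, and Main theorem A in Section~\ref{sec:calkin}. In Section~\ref{sec:blocks} we convert certain infinite sums of commutators into finite sums within a prescribed ideal. Section~\ref{sec:traces} deduces Main theorem B.

\section{Preliminaries}\label{sec:prelim}

Throughout, $A$ is a $C^*$-algebra and $B=A\otimes\K$. We regard $A$ and $M_N(A)$ as upper left corners of $B$. Hereditary subalgebras are closed, and $\her(a)$ is the one generated by a positive element $a$.

\subsection{Cuntz comparison}
For $a,b\in B_+$, write $a\precsim b$ if $r_n^*br_n\to a$ for some sequence $(r_n)$. The resulting classes $[a]$ form the Cuntz semigroup $\Cu(A)$; see \cite{CEI,GP}. For arbitrary $x\in B$ we put $[x]=[x^*x]$. Then $[x^*]=[x]$, $[x+y]\leq[x]+[y]$, and $[uxv]\leq[x]$ for multipliers $u,v$. For positive $a$ we have $[(a-t)_+]\ll[a]$ and $[a]=\sup_{t>0}[(a-t)_+]$.

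If $y=v|y|$ is the polar decomposition of $y\in B$ in $B^{**}$, then $vc\in B$ for $c\in\her(y^*y)$, and $c\mapsto vcv^*$ is an isomorphism onto $\her(yy^*)$. Together with \cite[Proposition~2.4]{R92}, this gives the following.

\begin{lemma}\label{lem:rordam}
Let $a\precsim b$ and $\eps>0$. There is $\delta>0$ such that every positive $c\in\her((a-\eps)_+)$ has the form $c=w^*w$ with $ww^*\in\her((b-\delta)_+)$.
\end{lemma}

\subsection{Algebraic ideals}
Ideals are complex-linear, two-sided, and not assumed closed.

\begin{definition}[\cite{GKT}]\label{def:dixmier}
An ideal $I$ of $A$ is a \emph{Dixmier ideal} if it is spanned by $I_+=I\cap A_+$, if $0\leq a\leq b\in I$ implies $a\in I$, and if $z^*z\in I$ implies $zz^*\in I$.
\end{definition}

\begin{theorem}[\cite{GKT,GT}]\label{thm:gkt}
An ideal of $A$ is semiprime if and only if it is a Dixmier ideal and is closed under square roots of positive elements. Every maximal ideal is prime, and every ideal other than $A$ is contained in a prime ideal.
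\end{theorem}

For a Dixmier ideal $I$, the set $\{z\in A:z^*z\in I\}$ is a self-adjoint subspace. By polarization, $\Com(I)$ contains $[u,v]=uv-vu$ whenever $u^*u,v^*v\in I$. Each self-adjoint element of $\Com(I)$ is a finite sum of elements $[z^*,z]$ with $z^*z\in I$.

\subsection{Traces}
A \emph{tracial weight} is an additive, positively homogeneous map $\tau:A_+\to[0,\infty]$ with $\tau(z^*z)=\tau(zz^*)$. If it is lower semicontinuous, we call it a lower semicontinuous trace, extend it to $B$, and put $d_\tau(a)=\lim_n\tau(a^{1/n})$. When $d_\tau(a)<\infty$, the restriction of $\tau$ to $\her(a)$ is a bounded trace of norm $d_\tau(a)$.

For a $C^*$-algebra $H$, let $H^\circ$ be the closed real span of $\{[z^*,z]:z\in H\}$.

\begin{lemma}[\cite{CP}, {\cite[Section~5.2]{Pedersen}}]\label{lem:cp}
The distance from a self-adjoint $h\in H$ to $H^\circ$ is the supremum of $|\sigma(h)|$ over the tracial states $\sigma$ of $H$, and is zero if there are none. If $H$ is hereditary in $B$, every tracial state of $H$ extends to a lower semicontinuous trace on $B$.
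\end{lemma}

\section{Cuntz distribution functions}\label{sec:distribution}

For $x\in B$ and $t>0$, put $D_x(t)=[(|x|-t)_+]$. Applying $d_\tau$ gives the distribution functions used in \cite{LM}; another notion of singular value for $C^*$-algebras appears in \cite{Fujitsu}. The next lemma is a convenient form of \cite[Lemma~3.2]{LM}.

\begin{lemma}\label{lem:D}
Let $x,y\in B$ and $s,t>0$.
\begin{enumerate}
\item $D_x(t)$ is the least element of $\{[z]:z\in B,\ \|x-z\|\leq t\}$.
\item $D_{x+y}(s+t)\leq D_x(s)+D_y(t)$, and $D_{uxv}\leq D_x$ for contractive multipliers $u,v$.
\item $D_x(t)=D_{x^*}(t)=D_{x^*x}(t^2)=D_{xx^*}(t^2)$.
\item If $0\leq a\leq b$, then $D_a\leq D_b$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $x=v|x|$, then $z=v(|x|-t)_+$ satisfies $\|x-z\|\leq t$ and $[z]=D_x(t)$. Now let $\|x-z\|\leq t<s$, and put $c=(|x|-s)_+$ and $P=1_{(s,\infty)}(|x|)\in B^{**}$. Then $Pz^*zP\geq(s-t)^2P$, so
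\[
 (s-t)^2c\leq c^{1/2}z^*zc^{1/2}\precsim z^*z.
\]
Letting $s$ decrease to $t$ proves (i). Parts (ii) and (iii) follow from (i) and functional calculus. For (iv), use the same argument with $P=1_{(s,\infty)}(a)$ and the inequality $P(b-t)_+P\geq(s-t)P$.
\end{proof}

We use the notation $\pi(x)$ for all $x\in B$, and the relation $\dom$ for all increasing sequences in $\Cu(A)$. This relation is transitive.

\begin{lemma}\label{lem:dyadic}
For $x,y\in B$, one has $\pi(x)\dom\pi(y)$ if and only if there is $N\geq1$ with $D_x(Nt)\leq ND_y(t)$ for all $t>0$.
\end{lemma}

\begin{proof}
The second condition gives $D_x(2^{-k})\leq ND_y(2^{-k-N})$, which is the first. Conversely, assume this inequality for all $k\geq1$, and let $N'\geq2^{N+1}\max\{1,\|x\|\}$ be an integer. If $t\geq2^{-N-1}$, then $D_x(N't)=0$. Otherwise choose $k\geq1$ with $2^{-k-N-1}\leq t<2^{-k-N}$. Then $D_x(N't)\leq D_x(2^{-k})\leq ND_y(t)$.
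\end{proof}

\section{Exact factorization from Cuntz comparison}\label{sec:exact}

In stable rank one, the embeddings of successive cutdowns can be aligned by unitaries, and so a Cuntz inequality yields an embedding of Hilbert modules \cite[Theorem~3]{CEI}. In general, Cuntz equivalent modules need not be isomorphic \cite{BC}. We obtain the missing unitaries from Halmos' dilation \cite{Halmos}. The dilation needs a spare coordinate, but it leaves that coordinate empty, so it can be used again. It also respects the spectral filtration of $b$, and this gives the order estimate.

\begin{theorem}\label{thm:exact}
Let $a,b\in B_+$ satisfy $D_a(t)\leq D_b(t)$ for all $t>0$. For every $n\geq1$ and $\eps>0$ there is $x\in M_{n+1,n}(B)$ such that
\[
 x^*x=a\otimes1_n,\qquad xx^*\leq(1+\eps)\,b\otimes1_{n+1}.
\]
If $a,b\in M_N(A)$, then the entries of $x$ lie in $M_N(A)$.
\end{theorem}

\begin{proof}
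Assume $a\neq0$. Let $r=(1+\eps)^{1/3}$ and $t_k=r^{-k}\|a\|$, and put
\[
 P_k=1_{(t_k,\infty)}(a),\qquad Q_k=1_{(t_k,\infty)}(b),\qquad B_k=\her((b-t_k)_+).
\]
Elements of $B^{**}$ act on matrices entrywise. Choose a continuous $g_k$ with values in $[0,1]$ which is $0$ on $[0,t_{k+1}]$ and $1$ on $[t_k,\infty)$. Since $(a-t_{k+2})_+\precsim(b-t_{k+2})_+$, Lemma~\ref{lem:rordam} provides $w_k\in B$ with
\[
 w_k^*w_k=g_k(a)^2,\qquad w_kw_k^*\in B_{k+2}.
\]

The element $z=w_kw_{k+1}^*$ is a contraction in $B_{k+3}$, and
\[
 zw_{k+1}P_k=w_kg_{k+1}(a)^2P_k=w_kP_k.
\]
Both $w_{k+1}P_k$ and $w_kP_k$ are partial isometries with initial projection $P_k$. Therefore $(1-z^*z)^{1/2}w_{k+1}P_k=0$. The unitary
\[
 R_k=\begin{pmatrix}z&(1-zz^*)^{1/2}\\(1-z^*z)^{1/2}&-z^*\end{pmatrix}\in M_2(B_{k+3}+\mathbb C1)
\]
thus satisfies
\begin{equation}\label{eq:halmos}
 R_k\begin{pmatrix}w_{k+1}P_k\\0\end{pmatrix}=\begin{pmatrix}w_kP_k\\0\end{pmatrix}.
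\end{equation}
Let $U_k\in M_{n+1}(B_{k+3}+\mathbb C1)$ be the product of $n$ copies of $R_k$, the $i$th copy acting in the coordinates $i$ and $n+1$. Let $\widehat w_k\in M_{n+1,n}(B)$ be $w_k\otimes1_n$ with a zero row appended. The $j$th column of $\widehat w_{k+1}P_k$ is supported in coordinate $j$. By \eqref{eq:halmos}, the $j$th factor of $U_k$ turns it into the $j$th column of $\widehat w_kP_k$, and the other factors have no effect. Hence $U_k\widehat w_{k+1}P_k=\widehat w_kP_k$.

For $k\geq1$, put $V_k=U_1\cdots U_{k-1}\widehat w_k\in M_{n+1,n}(B)$. Then
\[
 V_{k+1}P_k=V_kP_k,\qquad V_k^*V_k=g_k(a)^2\otimes1_n,\qquad Q_{k+2}V_k=V_k.
\]
The last identity holds because $Q_{k+2}w_k=w_k$ and $Q_{k+2}$ commutes with $B_{k+2}+\mathbb C1$, which contains the entries of $U_1,\dots,U_{k-1}$. The partial isometries $V_kP_k$ extend one another. They converge strongly to a partial isometry $V$ whose initial projection is the support of $a\otimes1_n$, and
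\[
 VP_k=V_kP_k,\qquad VP_kV^*\leq Q_{k+2}\otimes1_{n+1}.
\]

Put $x=Va^{1/2}$. It is the norm limit of $V(a-t_k)_+^{1/2}=V_k(a-t_k)_+^{1/2}$, so $x\in M_{n+1,n}(B)$. Clearly $x^*x=a\otimes1_n$. For $0<t<\|a\|$, choose $k\geq1$ with $t_k\leq t<t_{k-1}$. Then $t/r^3<t_{k+2}$, and so
\[
 V1_{(t,\infty)}(a)V^*\leq Q_{k+2}\otimes1_{n+1}\leq1_{(t/r^3,\infty)}(b)\otimes1_{n+1}.
\]
Integration in $t$ gives $xx^*=VaV^*\leq r^3\,b\otimes1_{n+1}$. The final assertion follows from $x_{ij}^*x_{ij}\leq a$ and $x_{ij}x_{ij}^*\leq r^3b$.
\end{proof}

\begin{corollary}\label{cor:hereditary}
Let $c\in B_+$ and $b\in M_N(A)_+$ satisfy $c\precsim b$. Then $c=x^*x$ for some $x\in B$ with $xx^*\in M_{2N}(A)$. In particular, $W(A)$ is hereditary in $\Cu(A)$.
\end{corollary}

\begin{proof}
Assume $c\neq0$. Choose $\delta_k$ strictly decreasing to $0$ with $D_c(2^{-k}\|c\|)\leq D_b(\delta_k)$ for $k\geq1$. Let $g$ be an increasing homeomorphism of $[0,\infty)$ with $g(\delta_k)=2^{1-k}\|c\|$. If $2^{-k}\|c\|\leq t<2^{1-k}\|c\|$, then
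\[
 D_c(t)\leq D_b(\delta_k)=D_{g(b)}(2^{1-k}\|c\|)\leq D_{g(b)}(t).
\]
Theorem~\ref{thm:exact} with $n=1$ gives $c=x_1^*x_1+x_2^*x_2$ with $x_ix_i^*\in M_N(A)$. Take $x=x_1+sx_2$, where the multiplier $s$ shifts the first $N$ coordinates onto the next $N$.
\end{proof}

The sharp constants in Theorem~\ref{thm:exact} show that singular positive traces depend only on the Cuntz distribution function, in every $C^*$-algebra.

\begin{corollary}\label{cor:weights}
Let $\tau$ be a tracial weight on $A$, not necessarily lower semicontinuous. If $a,b\in A_+$ and $D_a\leq D_b$, then $\tau(a)\leq\tau(b)$.
\end{corollary}

\begin{proof}
With $x$ as in Theorem~\ref{thm:exact},
\[
 n\tau(a)=\sum_{i,j}\tau(x_{ij}^*x_{ij})=\sum_{i,j}\tau(x_{ij}x_{ij}^*)\leq(1+\eps)(n+1)\tau(b).
\]
Let $n\to\infty$ and $\eps\to0$.
\end{proof}

\section{The Calkin correspondence}\label{sec:calkin}

We first solve the membership problem, and then show that every profile comes from an element.

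\begin{proposition}\label{prop:membership}
Let $x\in A$ and $b\in A_+$ satisfy $\pi(x)\dom\pi(b)$. Then $x$ is a linear combination of elements $z^*z$ with $z\in A$ and $zz^*\leq b$. In particular, $x$ belongs to every Dixmier ideal containing $b$.
\end{proposition}

\begin{proof}
Let $a$ be the positive or negative part of the real or imaginary part of $x$. By Lemmas~\ref{lem:D} and~\ref{lem:dyadic}, there is $N$ with
\[
 D_a(t)\leq2D_x(t)\leq2ND_b(t/N)=D_{Nb\otimes1_{2N}}(t)\qquad(t>0).
\]
Theorem~\ref{thm:exact} with $n=\eps=1$ gives a matrix $X$ over $A$ with $X^*X=a\oplus0$ and $XX^*\leq2Nb\otimes1_{4N}$. The entries $z_i$ of its first column satisfy $a=\sum_iz_i^*z_i$ and $z_iz_i^*\leq2Nb$. Rescale the $z_i$.
\end{proof}

\begin{lemma}\label{lem:realization}
For every profile $\xi$ there is $a\in A_+$ with $\pi(a)\dom\xi\dom\pi(a)$.
\end{lemma}

\begin{proof}
We begin with the construction of suprema in \cite{CEI}. Put $\xi_0=0$. Choose $a_k\in B_+$ and $\eps_k>0$ with $[a_k]=\xi_k$ and $\xi_{k-1}\leq[(a_k-2\eps_k)_+]$. By Lemma~\ref{lem:rordam}, the Hilbert $B$-module $G_k=\overline{(a_k-\eps_k)_+B}$ embeds isometrically in
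\[
 \overline{(a_{k+1}-2\eps_{k+1})_+B}\subseteq G_{k+1}.
\]
The inductive limit of the $G_k$ is countably generated. By Kasparov's stabilization theorem and the stability of $B$, it is isomorphic to a closed right ideal of $B$. The algebras of compact operators on the $G_k$ thereby become an increasing sequence of hereditary subalgebras $H_k$ of $B$. A strictly positive element of $H_k$ has class between $\xi_{k-1}$ and $\xi_k$. A suitable function of $a_{k+1}$ gives a positive contraction $c_k\in H_{k+1}$ which acts as a unit on $H_k$.

Put $c=\sum_{k\geq1}2^{-k}c_k$. Its distance from $\sum_{j\leq k}2^{-j}c_j\in H_{k+1}$ is at most $2^{-k}$, and $c\geq2^{-k}c_k$. Lemma~\ref{lem:D} gives
\[
 D_c(2^{-k})\leq\xi_{k+1},\qquad D_c(2^{-k-1})\geq D_{c_k}(1/2)\geq\xi_{k-1}.
\]
Thus $\pi(c)\dom\xi\dom\pi(c)$, and $[c]=\sup_k\xi_k\in W(A)$. By Corollary~\ref{cor:hereditary} and Lemma~\ref{lem:D}(iii), we may assume that $c\in M_N(A)$ for some $N$. Put $a=\sum_ic_{ii}$. Since $c\leq Na\otimes1_N$ and $D_{c_{ii}}\leq D_c$, we have $\pi(a)\dom\pi(c)\dom\pi(a)$.
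\end{proof}

\begin{theorem}\label{thm:calkin}
The assignments
\[
 I(\CC)=\{x\in A:\pi(x)\in\CC\},\qquad
 \CC(I)=\{\xi\text{ a profile}:\xi\dom\pi(b)\text{ for some }b\in I_+\}
\]
are mutually inverse order isomorphisms between the Calkin sets and the Dixmier ideals of $A$. Moreover:
\begin{enumerate}
\item $I$ is semiprime if and only if $\CC(I)$ is closed under $(\xi_k)\mapsto(\xi_{2k})$;
\item $x$ lies in the Dixmier ideal generated by $y$ if and only if there is $N$ with $D_x(Nt)\leq ND_y(t)$ for all $t>0$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:D}, $I(\CC)$ is a self-adjoint ideal which contains the positive parts of its self-adjoint elements and satisfies the other two conditions of Definition~\ref{def:dixmier}. The set $\CC(I)$ is a Calkin set, because $\pi(a)+\pi(b)\leq2\pi(a+b)$ termwise for positive $a,b$. Both maps preserve inclusions.

If $x=\sum_j\lambda_ja_j$ with $a_j\in I_+$, then $\pi(x)\dom\pi(\sum_ja_j)$. Hence $I\subseteq I(\CC(I))$, and Proposition~\ref{prop:membership} gives equality. The inclusion $\CC(I(\CC))\subseteq\CC$ is clear, and Lemma~\ref{lem:realization} gives equality.

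Part (i) follows from Theorem~\ref{thm:gkt}, since $\pi(a^{1/2})_k=\pi(a)_{2k}$ for $a\in A_+$. The smallest Calkin set containing $\pi(y)$ is $\{\xi:\xi\dom\pi(y)\}$, so (ii) follows from Lemma~\ref{lem:dyadic}.
\end{proof}

\begin{corollary}\label{cor:spectrum}
An isomorphism $\Cu(A_1)\to\Cu(A_2)$ which maps $W(A_1)$ onto $W(A_2)$ induces an isomorphism of the lattices of Dixmier ideals. This isomorphism and its inverse preserve semiprime, prime, maximal, closed and dense ideals.
\end{corollary}

\begin{proof}
Calkin sets and the condition in Theorem~\ref{thm:calkin}(i) are defined in terms of $(\Cu(A),W(A))$. In any ring, a proper semiprime ideal $P$ is prime exactly when $J\cap K\subseteq P$ implies $J\subseteq P$ or $K\subseteq P$ for semiprime $J,K$. By Theorem~\ref{thm:gkt}, the maximal ideals are the maximal members of the set of semiprime ideals other than $A$. Finally, under the usual bijection between closed ideals of $A$ and ideals of $\Cu(A)$, the closure of $I$ corresponds to the ideal generated by the terms of the profiles in $\CC(I)$. So $\CC(\overline I)$ consists of all profiles with terms in that ideal.
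\end{proof}

If $A$ has a strictly positive element $h$, then Corollary~\ref{cor:hereditary} gives $W(A)=\{\xi:\xi\leq N[h]\text{ for some }N\}$. In that case the invariant is determined by $(\Cu(A),[h])$.

Now let $I$ be an arbitrary ideal. By Theorem~\ref{thm:calkin}(ii), each element $x$ of the ideal generated by $y$ satisfies $D_x(Nt)\leq ND_y(t)$ for some $N$. A slightly stronger inequality is sufficient.

\begin{proposition}\label{prop:little-o}
Let $I$ be any ideal of $A$, let $y\in I$, and let $x\in A$. Suppose that $D_x(f(t))\leq ND_y(t)$ for all $t>0$, where $f$ is an increasing homeomorphism of $[0,\infty)$ with $f(t)/t\to0$ as $t\to0$. Then $x\in I$.
\end{proposition}

\begin{proof}
The hypothesis says that $D_x\leq ND_{f(|y|)}$. By Proposition~\ref{prop:membership}, it suffices to show that $z^*z\in I$ whenever $zz^*\leq f(|y|)$. Write $z=f(|y|)^{1/2}w$ with $w\in A^{**}$, and $f(t)=th(t)^3$ with $h$ continuous and $h(0)=0$. The functions $k\in C_0(0,\|y\|]$ with $k(|y|)w\in A$ form a closed ideal containing the strictly positive function $f^{1/2}$. Hence $u=h(|y|)w\in A$. If $y=v|y|$, then
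\[
 z^*z=u^*h(|y|)|y|u=u^*\bigl(vh(|y|)\bigr)^*yu\in I.\qedhere
\]
\end{proof}

We can now say when the generalized singular functions of \cite{LM},
\[
 \nu_s^\tau(x)=\inf\{t>0:d_\tau(D_x(t))\leq s\},
\]
decide membership. In the next statement $\tau$ ranges over all lower semicontinuous $[0,\infty]$-valued $2$-quasitraces.

\begin{corollary}\label{cor:quasitraces}
Let $I$ be a Dixmier ideal of $A$. Assume one of the following.
\begin{enumerate}
\item $\Cu(A)$ is almost unperforated.
\item $I$ contains a projection $p$ relative to which the radius of comparison is finite. That is, there is $m$ such that $d_\tau(\xi)+md_\tau([p])\leq d_\tau(\eta)$ for all $\tau$ implies $\xi\leq\eta$.
\end{enumerate}
If $y\in I$, $x\in A$, and $\nu^\tau_{Ns}(x)\leq N\nu_s^\tau(y)$ for all $s>0$ and all $\tau$, then $x\in I$.
\end{corollary}

\begin{proof}
For $t>0$, we have $\nu_s^\tau(x)\leq t$ exactly when $d_\tau(D_x(t))\leq s$. So the hypothesis gives $d_\tau(D_x(Nt))\leq Nd_\tau(D_y(t))$ for all $t$ and $\tau$. In case (i), almost unperforation yields $D_x(Nt)\leq2ND_y(t)$ by \cite[Proposition~6.2]{ERS}. In case (ii), we get $D_x(Nt)\leq ND_y(t)+m[p]$. Apply Theorem~\ref{thm:calkin}.
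\end{proof}

\begin{remark}\label{rem:euler}
Some comparison assumption is needed here. Let $A$ be the $c_0$-sum of the algebras of sections of $\operatorname{End}(\theta\oplus L_k)$ over $\mathbb{CP}^k$, where $\theta$ is the trivial line bundle and $L_k$ the tautological one. Let $p_k,q_k$ be the projections onto the two summands. Then $a=\sum2^{-k}p_k$ and $b=\sum2^{-k}q_k$ have the same functions $\nu^\tau$. If $a$ were in the semiprime ideal generated by $b$, then $[a]\leq N[b]$ for some $N$, and $L_k^{\oplus N}$ would have a nowhere vanishing section for all $k$. Its Euler class rules this out for $k\geq N$.
\end{remark}

\section{Sums of commutators in block systems}\label{sec:blocks}

We isolate the two properties that the proof of Main theorem B uses. Both depend only on $B=A\otimes\K$.

\begin{definition}\label{def:regular}
We call $A$ \emph{commutator regular} if the following hold.
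\begin{enumerate}
\item Whenever $\xi'\ll\xi$ in $\Cu(A)$, there is $\eta$ with $2\eta\leq\xi$ and $\xi'\leq3\eta$.
\item There is an integer $m$ such that, for every hereditary subalgebra $H$ of $B$ and every $h\in H^\circ$, there are $x_1,\dots,x_m\in H$ with
\[
 \|x_i\|^2\leq m\|h\|,\qquad\Bigl\|h-\sum_{i=1}^m[x_i^*,x_i]\Bigr\|\leq\tfrac14\|h\|.
\]
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:regular}
Every separable exact $\mathcal Z$-stable $C^*$-algebra is commutator regular.
\end{proposition}

\begin{proof}
Condition (i) is part of the almost divisibility of $\mathcal Z$-stable algebras; see \cite[Lemma~4.2]{R04} and \cite{GP}. Hereditary subalgebras $H$ of $B$ are exact, and they are $\mathcal Z$-stable by \cite[Section~3]{TW}. By Ozawa's theorem \cite[Theorem~6]{Ozawa}, there is a universal constant $C$ with the following property. For such $H$, for $h\in H^\circ$, $\eps>0$ and $R\geq1$, there are $u_r,v_r\in H$ with
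\[
 \sum_{r=1}^R\|u_r\|\|v_r\|\leq C\|h\|,\qquad
 \Bigl\|h-\sum_{r=1}^R[u_r,v_r]\Bigr\|<\eps+CR^{-1/2}\|h\|.
\]
(The nonunital case follows from the unital one by working in $H^\sim\otimes\mathcal Z$ and cutting with a quasicentral approximate unit of $H\otimes\mathcal Z$.) Fix $R\geq64C^2$, take $\eps=\|h\|/8$, and rescale so that $\|u_r\|=\|v_r\|$. The real part of $[u_r,v_r]$ is a sum of two elements $[x^*,x]$ with $\|x\|^2\leq2\|u_r\|^2$. This proves (ii).
\end{proof}

For algebras of finite nuclear dimension, condition (ii) also follows from \cite[Theorem~1.1]{Robert}. In the rest of this section $A$ is commutator regular with constant $m$.

\begin{definition}\label{def:block}
A \emph{block system} is a sequence $e=(e_j)_{j\geq1}$ of pairwise orthogonal positive contractions in $B$. Put $e_j=0$ for $j\leq0$, and
\[
 p_k=\sum_{j\leq k}e_j,\qquad H_k=\{x\in B:p_kx=x=xp_k\},\qquad
 H=\overline{\textstyle\bigcup_kH_k},\qquad\Lambda=\sum_{j\geq1}2^{-j/2}e_j.
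\]
For $\alpha>0$, let $Z(e,\alpha)$ be the set of sums $\sum_{k\geq1}y_k$ with $y_k\in H_k^\circ$ and $\|y_k\|\leq\alpha2^{-k}$. An element $z\in B$ is \emph{$\beta$-small for $e$} if
\[
 D_z(\beta2^{-k/2})\leq2[p_k]\qquad(k\geq0).
\]
\end{definition}

The $H_k$ are increasing hereditary subalgebras of $B$. For $x\in H_k$ we have $e_j^2x=e_jp_kx=e_jx$ if $j\leq k$, and $e_jx=0$ if $j>k$. Thus the $e_j$ act on $H$ as orthogonal projections whose sum converges strictly to $1$. A $\beta$-small element has norm at most $\beta$, and its adjoint is $\beta$-small. By Lemma~\ref{lem:D}(i), $\Lambda$ is $1$-small.

\begin{lemma}\label{lem:band}
Let $d\geq0$ and $\gamma\geq1$. Suppose that $u_k,w_k\in H_k$ have norm at most $\gamma2^{-k/2}$, and that $u_k=u_ke_{k-d}$ for all $k\geq1$. Then $\sum_k[u_k,w_k]$ is a sum of two commutators of $100\gamma^2$-small elements of $\her(\Lambda)$.
\end{lemma}

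\begin{proof}
Put $U=\sum_ku_k$ and $W=\sum_ke_{k-d}w_k$. Each is within $3\gamma2^{-k/2}$ of an element of $H_k$, hence $3\gamma$-small. We have $UW=\sum_ku_kw_k$, and therefore
\[
 \sum_k[u_k,w_k]=[U,W]+S,\qquad S=WU-\sum_kw_ku_k\in H.
\]
The blocks of $S$ are
\[
 S_{il}=e_iSe_l=e_iw_{i+d}u_{l+d}-e_iw_{l+d}u_{l+d}.
\]
In particular $S_{ii}=0$. The second term vanishes unless $i\leq l+d$, so $\|S_{il}\|\leq2\gamma^22^{-(i+l)/2}$.

For $i\neq l$, put $X_{il}=S_{il}/(2^{-i/2}-2^{-l/2})$. Then $\|X_{il}\|\leq8\gamma^22^{-\max(i,l)/2}$. Hence $X=\sum_{i\neq l}X_{il}$ converges absolutely, and $[\Lambda,X]=S$. Moreover,
\[
 \|(1-p_k)X(1-p_k)\|\leq16\gamma^2\sum_{n\geq1}(n-1)2^{-(k+n)/2}\leq100\gamma^22^{-k/2}.
\]
The difference $X-(1-p_k)X(1-p_k)=p_kX+(1-p_k)Xp_k$ has class at most $2[p_k]$. So $X$ is $100\gamma^2$-small.
\end{proof}

\begin{lemma}\label{lem:reduction}
There is an integer $L$, depending only on $m$, with the following property. Every $y\in Z(e,\alpha)$ can be written as
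\[
 y=\sum_{i=1}^L[u_i,v_i]+y',\qquad y'\in Z(e,\alpha/6),
\]
where $u_i,v_i\in\her(\Lambda)$ are $L\sqrt\alpha$-small for $e$.
\end{lemma}

\begin{proof}
By scaling, assume $\alpha=1$. Write $y=\sum_ky_k$ as in Definition~\ref{def:block}, and put $r_0=0$. Apply Definition~\ref{def:regular}(ii) successively to $y_k+r_{k-1}\in H_k^\circ$. This gives $x_{k1},\dots,x_{km}\in H_k$ and $r_k\in H_k^\circ$ with
\[
 y_k+r_{k-1}=\sum_{i=1}^m[x_{ki}^*,x_{ki}]+r_k,\qquad
 \|x_{ki}\|^2\leq2m2^{-k},\qquad\|r_k\|\leq2^{-k-1}.
\]
Hence $y=\sum_i\sum_k[x_{ki}^*,x_{ki}]$.

Fix $M$ with $2m^22^{-M}\leq1/6$, and put $x'_{ki}=p_{k-M}x_{ki}p_{k-M}\in H_{k-M}$. Then
\[
 y'=\sum_k\sum_i[(x'_{ki})^*,x'_{ki}]
\]
belongs to $Z(e,1/6)$. With $x=x_{ki}$ and $x'=x'_{ki}$, we have
\begin{gather*}
 [x^*,x]-[(x')^*,x']=[x^*,x-x']+[(x-x')^*,x'],\\
 x-x'=\sum_{d=0}^{M-1}\bigl(xe_{k-d}+e_{k-d}xp_{k-M}\bigr).
\end{gather*}
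Substitute the second identity in the first, and sum over $k$ for fixed $i$ and $d$. This writes $y-y'$ as a sum of $4mM$ series. Up to sign and adjoint, each has the form considered in Lemma~\ref{lem:band}, with $\gamma^2=2m$. Take $L=\max\{8mM,200m\}$.
\end{proof}

Iterating Lemma~\ref{lem:reduction} in a fixed block system would produce infinitely many commutators. Following Fack \cite{Fack}, we move the remainder after each step into a new orthogonal system. Each block of the new system is at most half the size of the old one. So the direct sums of all the commutators remain in the ideal.

\begin{proposition}\label{prop:sums}
Let $J$ be a Dixmier ideal of $B$, let $b\in J_+$, and put $B_k=\her((b-2^{-k})_+)$. If $h_k\in B_k^\circ$ and $\|h_k\|\leq C2^{-k}$ for $k\geq1$, then $a=\sum_kh_k$ belongs to $\Com(J)$.
\end{proposition}

\begin{proof}
Replacing $b$ by $\min(b,1)$, assume $\|b\|\leq1$. Lemma~\ref{lem:D}(i) gives $D_a(C2^{-k})\leq D_b(2^{-k})$. Thus $a\in J$, by Proposition~\ref{prop:membership} applied in $B$.

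\textbf{Step 1: the block systems.}
Choose continuous functions $f_j\geq0$, $j\geq1$, supported in $[2^{-j},2^{2-j}]$, with $\sum_jf_j^2=1$ on $(0,1]$. Let $c_j=\phi_j(b)$, where $\phi_j\geq0$ is continuous, equals $1$ on $[2^{-j},2^{2-j}]$, and vanishes outside $(2^{-j-1},2^{3-j})$. Distinct $c_j$ whose indices are congruent modulo $4$ are orthogonal. Hence
\begin{equation}\label{eq:annuli}
 \sum_{j\leq k}[c_j]\leq4D_b(2^{-k-1}).
\end{equation}

Choose isometries $s_{jn}$ ($j\geq1$, $n\geq0$) with orthogonal ranges in the multiplier algebra of $B$. Put $c_{j0}=s_{j0}c_js_{j0}^*$ and $\eps_{j0}=1$. Given $c_{jn}$ and $\eps_{jn}$, Definition~\ref{def:regular}(i) provides a positive $c_{j,n+1}\in s_{j,n+1}Bs_{j,n+1}^*$ with
\[
 2[c_{j,n+1}]\leq[c_{jn}],\qquad[(c_{jn}-\eps_{jn}/8)_+]\leq3[c_{j,n+1}].
\]
Then choose $\eps_{j,n+1}>0$ with
\begin{equation}\label{eq:three}
 [(c_{jn}-\eps_{jn}/4)_+]\leq3[(c_{j,n+1}-\eps_{j,n+1})_+].
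\end{equation}
Let $e_{jn}=g_{jn}(c_{jn})$, where $g_{jn}$ is continuous with values in $[0,1]$, is $0$ on $[0,\eps_{jn}/2]$, and is $1$ on $[\eps_{jn},\infty)$. Each $e^{(n)}=(e_{jn})_j$ is a block system, whose data we mark with a superscript $(n)$. Since $\sum_n[c_{jn}]\leq2[c_j]$, inequality \eqref{eq:annuli} gives
\begin{equation}\label{eq:total}
 \sum_{n\geq0}[p_k^{(n)}]\leq8D_b(2^{-k-1}).
\end{equation}

\textbf{Step 2: entering the first system.}
The sum $V=\sum_js_{j0}f_j(b)$ converges strongly in $B^{**}$, and $V^*V$ is the support of $b$. Only the terms with $j\leq k+1$ act on $B_k$, and $e_{j0}s_{j0}f_j(b)=s_{j0}f_j(b)$. So $x\mapsto VxV^*$ is a $*$-homomorphism from $B_k$ into $H^{(0)}_{k+1}$. With $\alpha_0=2C$, we get
\[
 y^{(0)}=VaV^*\in Z(e^{(0)},\alpha_0).
\]
The elements $z_\pm=Va_\pm^{1/2}$ lie in $B$, and $a-y^{(0)}=[z_+^*,z_+]-[z_-^*,z_-]\in\Com(J)$. It remains to prove that $y^{(0)}\in\Com(J)$.

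\textbf{Step 3: passing to the next system.}
Let $\alpha_n=2^{-n}\alpha_0$, and suppose $y^{(n)}\in Z(e^{(n)},\alpha_n)$. Lemma~\ref{lem:reduction} writes $y^{(n)}$ as $L$ commutators plus a remainder $y'\in Z(e^{(n)},\alpha_n/6)$. By \eqref{eq:three} and Lemma~\ref{lem:rordam}, there are $w_{1j},w_{2j},w_{3j}\in B$ with
\[
 e_{jn}=\sum_{i=1}^3w_{ij}^*w_{ij},\qquad e_{j,n+1}w_{ij}=w_{ij}.
\]
Put $W_i=\sum_jw_{ij}\in B^{**}$. These are contractions, and $\sum_iW_i^*W_i$ acts as the unit on $H^{(n)}$. Also $W_iH^{(n)}\subseteq B$ and $W_iH_k^{(n)}W_l^*\subseteq H_k^{(n+1)}$. The map $\Psi(x)=\sum_iW_ixW_i^*$ has norm at most $3$, and
\[
 \Psi([x^*,x])=\sum_{i,l}[(W_ixW_l^*)^*,W_ixW_l^*]\qquad(x\in H_k^{(n)}).
\]
Therefore $y^{(n+1)}=\Psi(y')$ belongs to $Z(e^{(n+1)},\alpha_{n+1})$.

With $z_{i,\pm}=W_i(y'_\pm)^{1/2}$, we have
\[
 y'-y^{(n+1)}=\sum_{i=1}^3\bigl([z_{i,+}^*,z_{i,+}]-[z_{i,-}^*,z_{i,-}]\bigr).
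\]
Since $z_{i,\pm}^*z_{i,\pm}\leq|y'|$ and $D_{y'}(\alpha_n2^{-k})\leq[p_k^{(n)}]$, each $z_{i,\pm}$ is $\sqrt{\alpha_n}$-small for $e^{(n)}$. Altogether,
\[
 y^{(n)}-y^{(n+1)}=\sum_{i=1}^{L+6}[u_i^{(n)},v_i^{(n)}],
\]
where $u_i^{(n)},v_i^{(n)}\in\her(\Lambda^{(n)}+\Lambda^{(n+1)})$ are $L\sqrt{\alpha_n}$-small for $e^{(n)}$.

\textbf{Step 4: summation.}
For $n$ of a fixed parity, the algebras $\her(\Lambda^{(n)}+\Lambda^{(n+1)})$ are pairwise orthogonal. Fix $i$ and a parity, and put $u=\sum_nu_i^{(n)}$ and $v=\sum_nv_i^{(n)}$, summing over that parity. These series converge in norm, and $[u,v]=\sum_n[u_i^{(n)},v_i^{(n)}]$. By orthogonality and \eqref{eq:total},
\[
 D_{u^*u}(L^2\alpha_02^{-k})=\sum_nD_{u_i^{(n)}}(L\sqrt{\alpha_0}\,2^{-k/2})
 \leq2\sum_n[p_k^{(n)}]\leq16D_b(2^{-k-1}).
\]
Proposition~\ref{prop:membership} gives $u^*u\in J$, and likewise $v^*v\in J$. Since $y^{(n)}\to0$, the element $y^{(0)}$ is the sum of these $2(L+6)$ commutators $[u,v]$. Hence $y^{(0)}\in\Com(J)$.
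\end{proof}

\section{Traces on algebraic ideals}\label{sec:traces}

Proposition~\ref{prop:sums} produces commutators in $A\otimes\K$. Corollary~\ref{cor:hereditary} brings them back to $A$. Write $\Tr:M_N(A)\to A$ for the sum of the diagonal entries. Since $\Tr[z^*,z]=\sum_{i,l}[z_{il}^*,z_{il}]$, it maps $\Com(M_N(I))$ into $\Com(I)$.

\begin{lemma}\label{lem:stable}
Let $I$ be a Dixmier ideal of any $C^*$-algebra $A$, and put
\[
 J=\{z\in B:\pi(z)\dom\pi(b)\text{ for some }b\in I_+\}.
\]
Then $J$ is a Dixmier ideal of $B$, and $I\cap\Com(J)=\Com(I)$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:D} shows that $J$ is a Dixmier ideal. Together with Proposition~\ref{prop:membership}, it also gives $J\cap M_N(A)=M_N(I)$.

Let $a\in I$ be self-adjoint, with $a=\sum_{i=1}^n[z_i^*,z_i]$ and $z_i^*z_i\in J$. Put $c=|a|+\sum_i(z_i^*z_i+z_iz_i^*)\in J$. The class $[c]$ is dominated by a multiple of the class of an element of $A$. By Corollary~\ref{cor:hereditary}, $c=x^*x$ with $xx^*\in M_N(A)$ for some $N$. Let $v$ be the polar part of $x$. The map $y\mapsto vyv^*$ embeds $\her(c)$ in $M_N(A)$ and preserves Cuntz distribution functions. Hence $vav^*\in\Com(M_N(I))$. The elements $va_\pm^{1/2}$ lie in $M_N(A)$, so also $a-vav^*\in\Com(M_N(I))$. Applying $\Tr$ gives $a\in\Com(I)$. The other inclusion is clear.
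\end{proof}

\begin{theorem}\label{thm:commutator}
Let $A$ be commutator regular; for instance, let $A$ be separable, exact and $\mathcal Z$-stable. Let $I$ be a Dixmier ideal of $A$. For self-adjoint $a\in I$, the following are equivalent.
\begin{enumerate}
\item $a\in\Com(I)$; that is, every trace on $I$ vanishes at $a$.
\item There are $b\in I_+$ and $C>0$ such that $|\tau(a_{(t)})|\leq Ct\,d_\tau((b-t)_+)$ for every $t>0$ and every lower semicontinuous trace $\tau$ with $d_\tau((|a|-t)_+)<\infty$.
\end{enumerate}
The implication \textup{(i)}$\Rightarrow$\textup{(ii)} holds in every $C^*$-algebra.
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii). Write $a=\sum_{j=1}^n[x_j^*,x_j]$ with $x_j^*x_j\in I$, and put $b=|a|+\sum_jx_j^*x_j$. Fix $t>0$. If $x_j=v_j|x_j|$, put $z_j=v_j(x_j^*x_j-t)_+^{1/2}$. Then $z_j^*z_j=(x_j^*x_j-t)_+$ and $z_jz_j^*=(x_jx_j^*-t)_+$. Hence
\[
 r=a_{(t)}-\sum_j[z_j^*,z_j]\quad\text{satisfies}\quad\|r\|\leq(n+1)t.
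\]
The elements $a_{(t)}$ and $z_j$ lie in $\her(g)$, where $g=(|a|-t)_++\sum_j(z_j^*z_j+z_jz_j^*)$. By Lemma~\ref{lem:D}, $[g]\leq(2n+1)D_b(t)$. If $d_\tau((b-t)_+)$ is finite, then $\tau$ is bounded on $\her(g)$, and
\[
 |\tau(a_{(t)})|=|\tau(r)|\leq(n+1)(2n+1)\,t\,d_\tau((b-t)_+).
\]
If it is infinite, there is nothing to prove.

(ii)$\Rightarrow$(i). Let $J$ be as in Lemma~\ref{lem:stable}. Put $b'=\diag(|a|,b)\in J_+$ and $B_k=\her((b'-2^{-k})_+)$. For $t=2^{-k}$ we have $a_{(t)}\in B_k$. Let $\sigma$ be a tracial state of $B_k$, and extend it to a lower semicontinuous trace $\tau$ by Lemma~\ref{lem:cp}. Then
\[
 d_\tau((|a|-t)_+)+d_\tau((b-t)_+)=d_\tau((b'-t)_+)\leq1,
\]
so (ii) gives $|\sigma(a_{(t)})|\leq Ct$. By Lemma~\ref{lem:cp}, there is $s_k\in B_k^\circ$ within $(C+1)2^{-k}$ of $a_{(t)}$. Thus $\|a-s_k\|\leq(C+2)2^{-k}$.

Put $h_1=s_1$ and $h_k=s_k-s_{k-1}$ for $k\geq2$. Then $h_k\in B_k^\circ$, the numbers $2^k\|h_k\|$ are bounded, and $a=\sum_kh_k$. Proposition~\ref{prop:sums} gives $a\in\Com(J)$, and Lemma~\ref{lem:stable} gives $a\in\Com(I)$.
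\end{proof}

In particular, $I$ carries no nonzero trace exactly when every $a\in I_+$ satisfies (ii). This is the analogue of stability under arithmetic means in \cite{DFWW}. The theorem also extends Corollary~\ref{cor:weights} to traces which are not positive.

\begin{corollary}
Let $A$ and $I$ be as in Theorem~\ref{thm:commutator}. Suppose that $a,a'\in I_+$ satisfy $\nu_s^\tau(a)=\nu_s^\tau(a')$ for all $s>0$ and all lower semicontinuous traces $\tau$. Then every trace on $I$ takes the same value at $a$ and $a'$.
\end{corollary}

\begin{proof}
The hypothesis gives $d_\tau(D_a(u))=d_\tau(D_{a'}(u))$ for $u>0$, and $\tau((a-t)_+)=\int_t^\infty d_\tau(D_a(u))\,du$. So $\diag(a,-a')\in M_2(I)$ satisfies condition (ii) with $b=0$. Apply the theorem in $M_2(A)$, and then apply $\Tr$.
\end{proof}

For simple algebras we can list all traces. Let $\mathcal T$ be the cone of densely finite lower semicontinuous traces on $A$, and let $\mathcal F$ be the space of all real functions on $(0,\infty)\times\mathcal T$. Let $\mathcal E(I)$ be the subspace of those $f$ for which there are $b\in I_+$ and $C>0$ with $|f(t,\tau)|\leq Ct\,d_\tau((b-t)_+)$ everywhere. For self-adjoint $a$, define $\Phi(a)\in\mathcal F$ by $\Phi(a)(t,\tau)=\tau(a_{(t)})$.

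\begin{corollary}\label{cor:all-traces}
Let $A$ be simple and commutator regular, and let $I$ be a Dixmier ideal. Then $\Phi$ induces an injective real-linear map
\[
 I_{\mathrm{sa}}/\Com(I)_{\mathrm{sa}}\longrightarrow\mathcal F/\mathcal E(I).
\]
Consequently, the hermitian traces on $I$ are exactly the functionals given on $I_{\mathrm{sa}}$ by $\theta\circ\Phi$, where $\theta$ is a linear functional on $\mathcal F$ vanishing on $\mathcal E(I)$.
\end{corollary}

\begin{proof}
Let $a,a'\in I_{\mathrm{sa}}$. The matrix $\diag(a,a',-a-a')$ lies in $\Com(M_3(I))$. Apply (i)$\Rightarrow$(ii) to it, and note that $b\leq3\Tr(b)\otimes1_3$ for $b\in M_3(I)_+$. This gives
\[
 \Phi(a)+\Phi(a')-\Phi(a+a')\in\mathcal E(I).
\]
For $\lambda>0$, the element $(\lambda a)_{(t)}-\lambda a_{(t)}$ has norm at most $|\lambda-1|t$ and lies in $\her((\max\{1,\lambda\}|a|-t)_+)$. Also $\Phi(-a)=-\Phi(a)$. So $\Phi$ is linear modulo $\mathcal E(I)$.

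Since $A$ is simple, when $(|a|-t)_+\neq0$ the condition $d_\tau((|a|-t)_+)<\infty$ is equivalent to $\tau\in\mathcal T$. Theorem~\ref{thm:commutator} therefore identifies the kernel with $\Com(I)_{\mathrm{sa}}$. The last assertion follows by extending linear functionals from a subspace.
\end{proof}

\begin{remark}\label{rem:sharp}
Unlike Main theorem A, Main theorem B fails for general $C^*$-algebras. Robert \cite[Theorem~1.4]{Robert} constructed a simple unital AH algebra $A$ with a unique tracial state such that, for each $n$, the sums of $n$ elements $[x^*,x]$ are not dense in $A^\circ$. These sums form symmetric cones, so Baire's theorem shows that some $a\in A^\circ$ is not in $\Com(A)$. On the other hand, $|\tau(a_{(t)})|=|\tau(a_{(t)}-a)|\leq t\,\tau(1)$ for every bounded trace $\tau$. Thus $a$ satisfies condition (ii) of Theorem~\ref{thm:commutator}, with $I=A$ and $b=(\|a\|+1)1$.
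\end{remark}

\end{document}
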